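\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\cn}{\mathcal N}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cp}{\mathcal P}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE When Dual Fluxes Fix All Seven Moduli}\\[10mm]
{\small\bf Abstract}
\end{center}
{\small
We determine under which consistency conditions the dual fluxes of the
factorized type IIB toroidal orientifold can fix all seven moduli in an
$\cn=1$ Minkowski vacuum. Isotropy is not assumed. Under the Bianchi
identities proposed together with the S-dual fluxes, we find a vacuum with even
integer fluxes in which all seven moduli are massive and the 3-brane and
7-brane tadpoles cancel without branes. Under the stronger constraints of
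$\cn=4$ supergravity we prove that this is impossible with the 64 fluxes
$\cf,\ch,\cq,\cp$, whereas seven massive moduli can be obtained with the full
set of 128. Finally we impose all the constraints that 3-branes and 7-branes
do not source. We prove that every supersymmetric Minkowski vacuum then has an
exact complex flat direction, for any values of the 128 fluxes. Isolated vacua
therefore require exotic sources outside the $SL(2,\Z)^7$ multiplets of the
D3- and D7-branes.
}

\newpage

\section{Introduction}

Non-geometric fluxes make the superpotentials of T-dual orientifolds agree
\cite{stw}. Aldazabal, C\'amara, Font and Ib\'a\~nez \cite{acfi} completed the
type IIB fluxes $\cf,\ch,\cq$ on a factorized $T^6$ by an S-dual flux $\cp$.
This gives 64 parameters, and they argued that $SL(2,\Z)^7$ covariance calls for
64 further `primed' fluxes. With the unprimed ones they found $\cn=1$ Minkowski
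vacua that fix the three isotropic moduli $S$, $T$ and $U$. Two difficulties
remained. With seven independent moduli they expected only one combination of
the $T_i$ to be fixed in general. They also found no vacuum in which the
fluxes cancel all tadpoles.

Guarino and Weatherill \cite{gw} solved the isotropic constraints
systematically and obtained more vacua of this type. For $\cp=0$ there are
negative results in \cite{fgm,plau}. Meanwhile the constraints were
strengthened. Aldazabal, C\'amara and Rosabal \cite{acr} found additional
identities and matched them with those of $\cn=4$ gauged supergravity \cite{sw}.
Further ones come from $\cn=8$ supergravity \cite{amnr,dgr}. Lombardo, Riccioni
and Risoli \cite{lrr} separated the constraints into Bianchi identities and
tadpole conditions for ordinary and exotic branes.

The earlier result closest to ours is due to Aldazabal, Marqu\'es, N\'u\~nez
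and Rosabal \cite{amnr}. They showed that the strengthened constraints exclude
fully stabilized \emph{isotropic} Minkowski vacua with \emph{unprimed} fluxes.
On the other hand, Minkowski vacua without flat directions have been reported
for seven-field superpotentials with S-dual terms \cite{cklr} and for other
non-geometric orientifolds \cite{mpt}. To our knowledge it has remained open
whether anisotropic or primed fluxes can isolate a vacuum of the toroidal model
when only ordinary sources are present.

We answer this question and find which constraints decide it. There are four
results.
\begin{enumerate}
\item Under the conditions of \cite{acfi} both difficulties can be removed.
There is a vacuum with seven massive moduli in which all the tadpole conditions
of \cite{acfi} hold without branes.
\item With primed fluxes there is a vacuum with seven massive moduli that obeys
all the quadratic constraints of $\cn=4$ supergravity.
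\item If the fluxes carry charge only in the $SL(2,\Z)^7$ multiplets of the D3-
and D7-branes, every supersymmetric Minkowski vacuum has an exact flat
direction. This holds for all 128 fluxes and for tadpoles of any size or sign.
It is our main result.
\item For unprimed fluxes the same conclusion already follows from the $\cn=4$
constraints, with the 7-brane tadpoles left free.
\end{enumerate}

The paper proceeds as follows. In chapter 2 we write the constraints as bilinear
equations for the superpotential. Chapter 3 contains the vacua with seven massive
moduli. The main result is proved in chapter 4, and unprimed fluxes are treated
in chapter 5. Chapter 6 collects some comments. A normal form needed in
chapter 5 is derived in the appendix.

\section{Fluxes and their constraints}

\subsection{Notation}

We use the conventions of \cite{acfi} for type IIB with O3-planes, and the
variables
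\begin{equation}
\sigma=iS,\qquad \tau_i=iT_i,\qquad \rho_i=iU_i ,
\end{equation}
which lie in the upper half plane. The indices $i,j,k$ always denote a
permutation of $1,2,3$. With all 128 fluxes, $W$ is a general polynomial with
integer coefficients and of degree at most one in each modulus. With unprimed
fluxes only,
\begin{equation}
W=Y_0+\sum_{l=1}^3\tau_lY_l , \label{w64}
\end{equation}
where
\begin{align}
Y_0={}&e_0+\sum_i e_i\rho_i+\sum_i q_i\rho_j\rho_k-m\rho_1\rho_2\rho_3\nonumber\\
&+\sigma\Big(h_0+\sum_i a_i\rho_i-\sum_i\bar a_i\rho_j\rho_k
-\bar h_0\rho_1\rho_2\rho_3\Big),\nonumber\\
Y_l={}&-h_l+\sum_i b_{il}\rho_i-\sum_i\bar b_{il}\rho_j\rho_k
+\bar h_l\rho_1\rho_2\rho_3\nonumber\\
&+\sigma\Big(f_l-\sum_i g_{il}\rho_i+\sum_i\bar g_{il}\rho_j\rho_k
-\bar f_l\rho_1\rho_2\rho_3\Big).
\end{align}
The four lines come from $\cf$, $\ch$, $\cq$ and $\cp$ respectively.

By a \emph{vacuum} we mean a solution of $W=dW=0$ in the physical region. All
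moduli are massive exactly when the matrix $M_{ab}=\p_a\p_bW$ is invertible
there. A vacuum has a \emph{flat direction} if the set of vacua has positive
complex dimension at that point, which implies $\det M=0$. These properties do
not depend on the K\"ahler potential, provided it is regular.

\subsection{The constraints in bilinear form}

Let $\phi$ and $\psi$ have degree at most one in each modulus, and let $A$ be a
set of moduli. We write $\p_A=\prod_{a\in A}\p_a$ and use Hirota's bilinear
derivative \cite{hirota},
\begin{equation}
D_A(\phi,\psi)=\sum_{B\subset A}(-1)^{|B|}\,\p_{A\setminus B}\phi\;\p_B\psi .
\end{equation}
For one variable this is the determinant $\phi'\psi-\phi\psi'$. Thus $D_A$
contracts the two coefficient tensors with one $\epsilon$ symbol for each modulus
in $A$. It is independent of the variables in $A$. It is also covariant under
complex M\"obius transformations
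$\phi(z)\to(cz+d)\,\phi\big(\frac{az+b}{cz+d}\big)$ of any variable.

For a set $E$ of four moduli we define
\begin{equation}
\cc_E=\tfrac12D_E(W,W)=W\p_EW-\sum_{a\in E}\p_aW\,\p_{E\setminus a}W
+\sum_{ab|cd}\p_{ab}W\,\p_{cd}W . \label{ce}
\end{equation}
The last sum runs over the three splittings of $E$ into pairs. The polynomial
$\cc_E$ depends on the three remaining moduli, and its coefficients form a
$(\mathbf3,\mathbf3,\mathbf3)$ of their $SL(2)$ groups.

We now express the known constraints through the $\cc_E$. The fluxes are the
components of the $\cn=4$ embedding tensor $f_{\alpha MNP}$ with one index in
each of three four-dimensional blocks \cite{acr,amnr}. In a suitable basis the
$r$-th block has metric $\epsilon\otimes\epsilon$, and $W$ is the contraction of
$f$ with $(1,\sigma)$ and the three vectors $(1,\tau_r)\otimes(1,\rho_r)$. The
$\cn=4$ constraints are \cite{sw}
\begin{align}
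f_{\alpha R[MN}\,f_{\beta PQ]}{}^R&=0, \label{qa}\\
\epsilon^{\alpha\beta}f_{\alpha MNR}\,f_{\beta PQ}{}^R&=0. \label{qb}
\end{align}
Maximal supergravity adds $f_{\alpha MNP}f_\beta{}^{MNP}=0$ and
\begin{equation}
\epsilon^{\alpha\beta}f_{\alpha[MNP}\,f_{\beta QRS]}\big|_{\rm SD}=0, \label{qc}
\end{equation}
where the self-dual part is the one that contains the D3-brane charge \cite{dgr}.

Let $X_r$ stand for $T_r$ or $U_r$. Contracting an index in block $k$ supplies
$\epsilon$ symbols for $T_k$ and $U_k$. Antisymmetrizing two indices in block $r$
supplies one $\epsilon$ symbol for $X_r$, because
$\Lambda^2(\mathbf2,\mathbf2)=(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf3)$.
Hence (\ref{qa}) states that $\cc_E=0$ for $E=\{T_k,U_k,X_i,X_j\}$. Likewise
(\ref{qb}) contains $\cc_E=0$ for every $E\supset\{S,T_k,U_k\}$. The six-form in
(\ref{qc}) has the components $E=\{S,X_1,X_2,X_3\}$. Exchanging $T_r$ with $U_r$
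reverses the Hodge eigenvalue, so the self-dual components are those with an even
number of $T$'s. The remaining constraints contain six $\epsilon$ symbols, and
our proofs do not use them. Table \ref{tab} lists the 28 sets obtained.

\begin{table}[htb]\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{ccccl}
Class & $E$ & Number & Origin & Unprimed content\\ \hline
I & $T_j,T_k,U_i,U_j$ & 6 & (\ref{qa}) & $\cq\cq$, $\cp\cp$, $\cq\cp+\cp\cq$\\
II & $S,T_j,U_j,U_i$ & 6 & (\ref{qb}) & $\cq\ch-\cp\cf$ and its $T$-shifts\\
III & $S,T_j,U_j,T_k$ & 6 & (\ref{qb}) & $\cq\cp-\cp\cq$\\
IV & $T_1,T_2,T_3,U_i$ & 3 & (\ref{qa}) & none\\
V & $S,T_j,T_k,U_i$ & 3 & (\ref{qc}) & $\cq\cp-\cp\cq$\\ \hline
D7 & $T_j,U_1,U_2,U_3$ & 3 & (\ref{qa}) & includes the 7-brane tadpoles\\
D3 & $S,U_1,U_2,U_3$ & 1 & (\ref{qc}) & includes the 3-brane tadpole
\end{tabular}
\end{center}
\caption{\small The flux bilinears $\cc_E$ that vanish in the absence of sources.}
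\label{tab}
\end{table}

As a check, setting all moduli to zero in (\ref{ce}) gives
\begin{align}
\cc_{SU_1U_2U_3}&=mh_0-e_0\bar h_0+\sum_i(q_ia_i+e_i\bar a_i),\nonumber\\
-\cc_{T_lU_1U_2U_3}&=mh_l-e_0\bar h_l-\sum_i(q_ib_{il}+e_i\bar b_{il}),\label{dict}\\
-\cc_{T_iT_kU_iU_j}&=-b_{ii}b_{jk}+\bar b_{ki}h_k+h_i\bar b_{kk}-b_{ji}b_{ik}.\nonumber
\end{align}
These are twice the D3 tadpole, twice the D7 tadpole and the first $\cq\cq$
identity of \cite{acfi}.

D3-branes, 7-branes and O3/O7-planes contribute only to the last two rows of the
table. If they are the only sources, and there are no open string fluxes, classes
I--V must vanish. In the classification of \cite{lrr}, classes I and II are the
twelve multiplets of Bianchi identities. The other sixteen multiplets are tadpole
conditions, and those in classes III--V involve exotic branes only.

\section{Minkowski vacua with seven massive moduli}

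\subsection{Reduction to one variable}\label{red}

Consider (\ref{w64}) near a common zero of $Y_1,Y_2,Y_3$ at which their
differentials are independent. The common zeros form a smooth curve $\Gamma$ in
the space of $(\sigma,\rho_i)$. In local coordinates $y_l=Y_l$ and $t$ we have
$W=Y_0(y,t)+\sum\tau_ly_l$. The vacuum equations become
\begin{equation}
y_l=0,\qquad \tau_l=-\p Y_0/\p y_l,\qquad Y_0=\p_tY_0=0,
\end{equation}
and the Hessian determinant is $-\p_t^2Y_0$. Vacua therefore correspond to
multiple zeros of $Y_0|_\Gamma$. All seven moduli are massive exactly when the
zero has order two. If $Y_0|_\Gamma$ vanishes identically there is a flat
direction. This extends the double root criterion used in \cite{acfi} for
isotropic fields.

\subsection{Diagonal fluxes}

We keep only $e_0,m,h_0,\bar h_0$ and the diagonal entries
$b_{ii},\bar b_{ii},g_{ii},\bar g_{ii}$, and let the latter differ between the
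three tori. Then
\begin{equation}
Y_0=\alpha_0\rho_1\rho_2\rho_3+\beta_0,\qquad
Y_i=\alpha_i\rho_j\rho_k+\beta_i\rho_i , \label{diag}
\end{equation}
with eight arbitrary linear functions of $\sigma$,
\begin{equation}
\alpha_0=-m-\bar h_0\sigma,\quad \beta_0=e_0+h_0\sigma,\quad
\alpha_i=-\bar b_{ii}+\bar g_{ii}\sigma,\quad \beta_i=b_{ii}-g_{ii}\sigma .
\end{equation}
Every monomial in the Bianchi identities of \cite{acfi} contains a flux that we
have set to zero. The same holds for the D7, NS7 and I7 tadpoles. The only
condition of \cite{acfi} that remains is
\begin{equation}
N_{\rm D3}+\tfrac12(mh_0-e_0\bar h_0)=16 . \label{d3}
\end{equation}

We work where none of the $\alpha$'s, $\beta$'s and $\rho$'s vanishes. The
equations $Y_i=0$ imply
\begin{equation}
\rho_i^2=\frac{\beta_j\beta_k}{\alpha_j\alpha_k},\qquad
\rho_1\rho_2\rho_3=-\frac{\beta_1\beta_2\beta_3}{\alpha_1\alpha_2\alpha_3}.
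\end{equation}
On this locus $\rho_l\,\p Y_i/\p\rho_l=\beta_i\rho_i(2\delta_{il}-1)$, which is an
invertible matrix. Section \ref{red} thus applies with $t=\sigma$. We find
$Y_0|_\Gamma=-\Delta/(\alpha_1\alpha_2\alpha_3)$, where
\begin{equation}
\Delta(\sigma)=\alpha_0\beta_1\beta_2\beta_3-\beta_0\alpha_1\alpha_2\alpha_3 .
\end{equation}
At a zero of $\Delta$ the equations $\p W/\p\rho_i=0$ give
$\tau_i=-\beta_0/(\beta_i\rho_i)$. It remains to choose fluxes for which the
quartic $\Delta$ has a complex double root and the moduli lie in the physical
region.

\bigskip\noindent{\bf Case 1: no branes}

\noindent We take
\begin{align}
\tfrac12W={}&8+(\sigma+3)\rho_1\rho_2\rho_3
+\tau_1\big[(\sigma-1)\rho_1-2\rho_2\rho_3\big]\nonumber\\
&+\tau_2\big[(3-\sigma)\rho_2+\sigma\rho_1\rho_3\big]
+\tau_3\big[(\sigma+1)\rho_3-\sigma\rho_1\rho_2\big]. \label{ex1}
\end{align}
The fluxes are the even integers
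\begin{gather}
e_0=16,\qquad m=-6,\qquad h_0=0,\qquad \bar h_0=-2,\nonumber\\
b_{ii}=(-2,6,2),\qquad \bar b_{ii}=(4,0,0),\\
g_{ii}=(-2,2,-2),\qquad \bar g_{ii}=(0,2,-2).\nonumber
\end{gather}
Equation (\ref{d3}) holds with $N_{\rm D3}=0$. Moreover
\begin{equation}
\Delta/16=-(\sigma^2-1)(\sigma^2-9)-16\sigma^2=-(\sigma^2+3)^2 .
\end{equation}
The vacuum lies at $\sigma=i\sqrt3$ and
\begin{align}
\rho_1&=2\cdot3^{-1/4}e^{i\pi/12},&
\rho_2&=\sqrt2\cdot3^{-1/4}e^{i\pi/4},&
\rho_3&=\sqrt2\,i,\nonumber\\
\tau_1&=2\cdot3^{1/4}e^{i\pi/4},&
\tau_2&=2\sqrt2\cdot3^{-1/4}e^{11i\pi/12},&
\tau_3&=2\sqrt2\,e^{i\pi/6}.
\end{align}
All imaginary parts are positive and the root has order two. This proves
result 1. Note that linearity of $W$ in the $T_i$ does not prevent all three from
being fixed, since they couple to three independent combinations of the $U_i$.

\bigskip\noindent{\bf Case 2: large moduli}

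\noindent The moduli above are of order one. To make them large, start from the
superpotential $W^{(0)}$ with
\begin{equation}
(\alpha_0,\beta_0)=(1-\sigma,\sigma),\quad
(\alpha_1,\beta_1)=(\sigma,\sigma-1),\quad
(\alpha_{2,3},\beta_{2,3})=(-2,\sigma+1).
\end{equation}
Now $\Delta=-(\sigma^2+1)^2$, and there is a fully massive vacuum at
\begin{equation}
\sigma=\tau_1=i,\qquad \tau_{2,3}=\frac{i}{\sqrt2},\qquad
\rho_1=\frac{1+i}2,\qquad \rho_{2,3}=e^{3\pi i/4}.
\end{equation}
Let $z$ denote the seven moduli and let $n$ be a positive integer. Then
$W(z)=2n^4W^{(0)}(z/n)$ has even diagonal fluxes, and all vacuum values are
multiplied by $n$. The tadpole requires $N_{\rm D3}=16+2n^4$.

\bigskip
Neither case obeys the later constraint (\ref{qb}). For (\ref{diag}) one finds
\begin{equation}
-\cc_{ST_jU_jT_k}=\rho_k\big[(\beta_j'\beta_k-\beta_j\beta_k')
-\rho_i^2(\alpha_j'\alpha_k-\alpha_j\alpha_k')\big],
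\end{equation}
which is nonzero for $(j,k)=(1,2)$ in both cases. Chapter 5 shows that with
unprimed fluxes a violation of the $\cn=4$ constraints is unavoidable.

\subsection{Primed fluxes and the $\cn=4$ constraints}\label{n4}

We define
\begin{equation}
A_r=1+\tau_r\rho_r,\qquad B_r=1-\tau_r\rho_r,\qquad C_r=\tau_r+\rho_r ,
\end{equation}
and consider any even multiple of
\begin{equation}
W=A_1B_2C_3+\sigma\,C_1A_2B_3-(1+\sigma)B_1C_2A_3 . \label{ex3}
\end{equation}
This is a gauging of $SO(2,1)^3$ with different duality angles for the three
factors. Such angles, and their use for breaking $\cn=4$ to $\cn=1$ in flat
space, go back to de Roo and Wagemans \cite{drw}.

The polynomials $A_k,B_k,C_k$ are mutually orthogonal under $D_{T_kU_k}$.
Contracting two copies of $W$ in block $k$ therefore pairs each of the three
terms only with itself. The result is symmetric separately in the two $SL(2)_S$
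indices and in the two indices of each remaining block. Hence (\ref{qa}) and
(\ref{qb}) hold in full. In particular there are no 7-brane tadpoles.

Let $\omega=e^{2\pi i/3}$. We claim that there is a vacuum at
\begin{equation}
\sigma=\omega,\qquad \tau_r=\rho_r=u=\tfrac12(1+\sqrt3)(1+i),
\qquad u^2=i(2+\sqrt3).
\end{equation}
The three products in (\ref{ex3}) are equal at this point, so $W=\p_\sigma W=0$.
Also
\begin{equation}
\p_{\tau_r}W=\p_{\rho_r}W=\omega^r\big(u^4-2i\sqrt3\,u^2+1\big)=0 .
\end{equation}

To find the masses, let $A,B,C$ be the vacuum values of $A_r,B_r,C_r$. They obey
$B^2=-\omega^2A^2$ and $C^2=-\omega A^2$. The second derivatives are
\begin{gather}
M_{\sigma\tau_r}=(A^2,-B^2,-C^2)_r=\omega^{1-r}A^2,\nonumber\\
M_{\tau_r\rho_r}=4i\omega^ru,\qquad
M_{\tau_r\tau_{r+1}}=-2i\omega^{r-1}u ,
\end{gather}
with $r$ taken modulo 3. In the first and last expressions any $\tau$ may be
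replaced by the corresponding $\rho$. Put
$\delta\tau_r+\delta\rho_r=\omega^{r-1}\eta_r$ and
$\delta\tau_r-\delta\rho_r=\omega^{r-1}\xi_r$. The quadratic part of $W$ becomes
\begin{equation}
A^2\,\delta\sigma\sum_r\eta_r+2i\omega u\Big[\sum_r\eta_r^2
-\tfrac12\Big(\sum_r\eta_r\Big)^2-\tfrac12\sum_r\xi_r^2\Big].
\end{equation}
The first term pairs $\delta\sigma$ with $\sum\eta_r$, and the bracket is
nondegenerate on $\sum\eta_r=0$. All seven moduli are massive, which proves
result 2.

\section{A flat direction for all 128 fluxes}

In this chapter we prove the following statement.

\medskip\noindent{\bf Result 3.} {\it Let $W$ have degree at most one in each of
the seven moduli, and let $\cc_E=0$ for the 24 sets in classes I--V. Then every
vacuum has a flat direction.}

\medskip\noindent The coefficients of $W$ may be arbitrary complex numbers. We
first use the constraints at the vacuum to find the possible patterns of zeros in
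$M$. Their derivatives then control the cubic and quartic couplings.

\subsection{Two criteria for flatness}\label{crit}

Let $z_a$ be the displacements of the moduli from the vacuum. We write
\begin{equation}
W=\sum_Aw_A\prod_{a\in A}z_a,\qquad w_\emptyset=w_a=0,\qquad w_{ab}=M_{ab}.
\end{equation}
The diagonal entries of $M$ vanish. Either of the following conditions gives a
flat direction.
\begin{itemize}
\item[(F1)] \emph{Row $a$ of $M$ vanishes.} On the $z_a$ axis we then have $W=0$
and $\p_bW=M_{ab}z_a=0$ for all $b$.
\item[(F2)] \emph{$W$ vanishes identically on the coordinate subspace of a set
$Z$ of four moduli.} On this subspace only the three equations $\p_aW=0$ with
$a\notin Z$ remain. Three polynomials in four variables that vanish at the origin
have a zero set of dimension at least one there.
\end{itemize}

\subsection{The mass matrix}

We regard the moduli as the points of a Fano plane with lines
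\begin{equation}
\{S,T_i,U_i\},\qquad \{T_j,T_k,U_i\},\qquad L_0=\{U_1,U_2,U_3\}.
\end{equation}
Any two points lie on one line and any two lines meet in one point. This
description of the seven $SL(2)$ factors is well known \cite{df,gkly}. We call
the six lines other than $L_0$ \emph{constrained}. By table \ref{tab}, classes
I--V consist precisely of the sets formed by a constrained line and one further
point.

Let $K=\{S,T_1,T_2,T_3\}$. Each constrained line consists of a pair in $K$ and
one $U_i$, and complementary pairs share the same $U_i$. All three lines through
a point of $K$ are constrained.

For a constrained line $L=\{a,b,c\}$ and $p\notin L$, evaluating (\ref{ce}) at
the vacuum gives
\begin{equation}
M_{pa}M_{bc}+M_{pb}M_{ac}+M_{pc}M_{ab}=0 . \label{haf}
\end{equation}
Let $v_L$ be the vector supported on $L$ with components $(M_{bc},M_{ac},M_{ab})$.
By (\ref{haf}), $Mv_L$ is also supported on $L$, and its component along $a$ is
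$2M_{ab}M_{ac}$. For a second constrained line $L'=\{a,b',c'\}$, the symmetry of
$M$ in $v_{L'}^TMv_L$ then gives
\begin{equation}
M_{ab}M_{ac}M_{b'c'}=M_{ab'}M_{ac'}M_{bc}. \label{two}
\end{equation}

We join $a$ and $b$ by an edge when $M_{ab}\neq0$. By (F1) we may assume that no
point is isolated. A constrained line cannot carry exactly one edge, for if $bc$
were the only one, (\ref{haf}) would make $a$ isolated. A constrained line is
therefore empty, a \emph{path} with two edges, or a \emph{triangle}. These words
will refer to constrained lines only.

\bigskip\noindent{\bf There are no triangles}

\noindent Suppose $L$ is a triangle. For any other constrained line $L'$,
equation (\ref{two}) shows that $M_{b'c'}\ne0$ if and only if
$M_{ab'}M_{ac'}\neq0$. Thus $L'$ is empty or a triangle. The same equation shows
that $\lambda_a=M_{ab}M_{ac}/M_{bc}$ has the same value for all triangles through
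$a$. On each edge of a triangle we have $M_{ab}^2=\lambda_a\lambda_b$.

For $p\in K$ let $d(p)\geq1$ be the number of triangles through $p$. Suppose some
triangle $\{a,b,c\}$ misses $p$. Then (\ref{haf}) has exactly $d(p)$ nonzero
terms, each with square $\lambda_p\lambda_a\lambda_b\lambda_c$. An odd number of
such terms cannot cancel, so $d(p)=2$.

If $d(p)=1$, take $r\in K$ outside the triangle through $p$. A triangle through
$r$ misses $p$, which is a contradiction. Hence $d\geq2$ on $K$. Given $p$, any
other point of $K$ now lies on a triangle that misses $p$. Therefore $d=2$
everywhere on $K$.

The triangles thus form a four-cycle on $K$. The two empty lines belong to
complementary pairs and contain the same $U_i$, so $U_i$ has no neighbour in $K$.
For $j\ne i$ take a triangle $\{p,q,U_j\}$ and apply (\ref{haf}) to the point
$U_i$. This gives $M_{U_iU_j}M_{pq}=0$. Then $U_i$ is isolated, contrary to our
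assumption.

\bigskip\noindent{\bf Paths}

\noindent Let $\{a,b,c\}$ be a path with centre $a$ and ends $b,c$, so that
$M_{bc}=0$. It has two properties.
\begin{itemize}
\item[(P1)] By (\ref{haf}), the two ends have the same neighbours.
\item[(P2)] By (\ref{two}), every path through $a$ has centre $a$. In particular,
an end of one path is never the centre of another.
\end{itemize}
We claim that there is a set $Z$ of four points with the following property.
\begin{itemize}
\item[($*$)] There is no edge inside $Z$, and each $x\in Z$ has a neighbour $a$
such that $Z\cup\{a\}$ is the union of two constrained lines through $a$.
\end{itemize}

If there is no edge inside $K$, we take $Z=K$. Each point of $K$ then has some
$U_i$ as a neighbour, and ($*$) holds.

Otherwise there is a path $L=\{p,q,U_i\}$ with centre $p\in K$. We first find a
second path with centre $p$. Take $r\in K\setminus L$ and a path $L'$ through $r$.
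If $L'$ contains $p$, it has centre $p$ by (P2). If not, it meets $L$ in an end of
$L$, which is also an end of $L'$ by (P2). By (P1) the other end of $L'$ is a
neighbour of $p$, and it lies outside $L$. The line joining it to $p$ is the
required path.

Write this second path as $\{p,q',U_j\}$ and take $Z=\{q,U_i,q',U_j\}$. An edge on
a constrained line contains the centre of a path, whereas all points of $Z$ are
ends. The only possible edge inside $Z$ is therefore $U_iU_j$. By (P1) it would
imply the edge $qU_j$, which has just been excluded. Hence ($*$) holds with $a=p$.

The $7\times7$ matrix $M$ thus has a vanishing $4\times4$ diagonal block, which
already gives $\det M=0$.

\subsection{Cubic and quartic couplings}

Let $Z$ satisfy ($*$). We write $t_x=w_{Z\setminus x}$ for the four cubic
couplings inside $Z$. Take any $a$ such that $Z\cup\{a\}$ is the union of two
constrained lines through $a$. For every $x\in Z$ the set
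$E=\{a\}\cup(Z\setminus x)$ contains one of these lines, so $\cc_E=0$.

We evaluate (\ref{ce}) on the $z_x$ axis and use that $M$ vanishes on $Z$. The
coefficients of $z_x$ and $z_x^2$ give
\begin{align}
M_{ax}\,t_x&=\sum_{y\in Z\setminus x}M_{ay}\,t_y, \label{c3}\\
M_{ax}\,w_Z&=\sum_{y\in Z\setminus x}w_{axy}\,t_y . \label{c4}
\end{align}
With $\Sigma=\sum_{y\in Z}M_{ay}t_y$, equation (\ref{c3}) reads
$2M_{ax}t_x=\Sigma$. Summing over $x$ gives $2\Sigma=4\Sigma$. Hence
$M_{ax}t_x=0$ for all $x\in Z$.

By ($*$), for each $x$ we can choose $a$ with $M_{ax}\neq0$. All four $t_x$
therefore vanish, and (\ref{c4}) then gives $w_Z=0$. Thus $W$ vanishes identically
on the subspace of $Z$. Criterion (F2) completes the proof of result 3.

\subsection{Sharpness}

Class V cannot be dropped from the hypotheses, since (\ref{ex3}) satisfies
classes I--IV. Nor can one guarantee a second massless modulus. To see this we
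use a superpotential independent of $S$, a type also considered in \cite{amnr}.
Define real polynomials $R_l$ and $I_l$ by
\begin{equation}
R_l+iI_l=(\rho_l-i)\prod_{r\neq l}(\rho_r+i),
\end{equation}
and set $W=2\sum_l(\tau_lR_l+2I_l)$.

Classes II--V vanish trivially. In the variables $(\rho_l-i)/(\rho_l+i)$ the $R_l$
have the diagonal form (\ref{diag}), so class I vanishes too. There is a vacuum at
$\rho_l=i$, $\tau_l=2i$, with $S$ arbitrary. The block $M_{\tau\tau}$ is zero and
$M_{\tau\rho}$ is diagonal and invertible, so six moduli are massive. The only
nonzero entries of table \ref{tab} are $\cc_{T_lU_1U_2U_3}=32$, which are ordinary
D7 tadpoles.

\section{Unprimed fluxes}

The example of section \ref{n4} uses primed fluxes. We now show that it has to.
Unlike result 3, this depends on the reality of the fluxes.

\medskip\noindent{\bf Result 4.} {\it Let $W$ have the form (\ref{w64}) with real
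coefficients, and let $\cc_E=0$ for classes I--III. Then every vacuum has a flat
direction.}

\medskip\noindent We label $\sigma,\rho_1,\rho_2,\rho_3$ by $\mu=0,1,2,3$. The
hypotheses imply
\begin{align}
D_{ab}(Y_j,Y_k)&=0,\qquad a\in\{0,i\},\quad b\in\{j,k\}, \label{yy}\\
D_{0ij}(Y_j,Y_0)&=0 . \label{y0}
\end{align}

\subsection{Linear terms}

Around the vacuum we write $Y_j=s_jz_0+\sum_r\ell_{jr}z_r+\dots$. If a row of the
$3\times4$ matrix $(s,\ell)$ vanishes, (F1) applies. If its column $\mu$ vanishes,
(F2) applies to $Z=\{\tau_1,\tau_2,\tau_3,z_\mu\}$. We assume that neither happens.

At the vacuum, (\ref{yy}) reads
\begin{equation}
s_j\ell_{kk}+s_k\ell_{jk}=0,\qquad
\ell_{ji}\ell_{kj}+\ell_{jj}\ell_{ki}=0, \label{lin}
\end{equation}
for all permutations $i,j,k$. Some $s_j$ is nonzero. Suppose that $s_k=0$. The
first set of equations gives $\ell_{kk}=\ell_{kj}=0$, so $\ell_{ki}\neq0$. It then
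gives $s_i=0$ and $\ell_{ij}=0$. The second set gives $\ell_{jj}=0$. Column $j$
would vanish, so in fact all three $s_j$ are nonzero.

It follows that $\ell_{kk}=s_k\delta_k$ and $\ell_{jk}=-s_j\delta_k$, with
$\delta_k\ne0$. After complex rescalings,
\begin{equation}
Y_j=z_0+z_j-z_i-z_k+\dots . \label{start}
\end{equation}
The $dY_j$ are independent, so by section \ref{red} it suffices to show that
$Y_0$ vanishes on $\Gamma$.

We show in the appendix that M\"obius transformations of the $z_\mu$ bring every
solution of (\ref{yy}) and (\ref{start}) to the form
\begin{equation}
Y_j=(z_0-z_i)(1-\kappa z_jz_k)+(z_j-z_k)(1-\kappa z_0z_i), \label{nf}
\end{equation}
with one constant $\kappa$ and with the vacuum still at the origin.

\subsection{Reality of the fluxes}

Since the fluxes are real, the complex conjugate of the vacuum is a second
solution of $W=dW=0$. It has a different value of $\sigma$. From (\ref{nf}),
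\begin{equation}
D_{jk}(Y_j,Y_j)=2(1-\kappa z_0^2)(1-\kappa z_i^2).
\end{equation}
In the original variables the left side is a constant multiple of a real
polynomial. On the Riemann sphere of each $z_\mu$, conjugation of the original
modulus therefore preserves the set $\{\pm\kappa^{-1/2}\}$. For $\kappa=0$ this
set is $\{\infty\}$. The coordinates of the vacuum avoid this set, and hence so do
those of its conjugate.

\bigskip\noindent{\bf Case 1: $\kappa=0$}

\noindent Both solutions have finite coordinates. They lie on the line
$z_0=z_1=z_2=z_3$, which is the finite zero set of the $Y_j$. The coefficient of
$z_k^2$ in (\ref{y0}) shows that $Y_0$ has no term $z_0z_1z_2z_3$. On the line,
$Y_0$ thus has degree at most three and two distinct multiple zeros. It vanishes
identically.

\bigskip\noindent{\bf Case 2: $\kappa\neq0$}

\noindent We pass to $x_\mu=(1+\sqrt\kappa\,z_\mu)/(1-\sqrt\kappa\,z_\mu)$. Up to
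normalization, $Y_j=x_0x_j-x_ix_k$. The vacuum is at $x_\mu=1$, and its conjugate
has all $x_\mu$ finite and nonzero. Writing $Y_0=\sum_Ac_A\prod_{\mu\in A}x_\mu$,
equation (\ref{y0}) becomes
\begin{equation}
c_i+(c_{ik}+c_{0j})\,x_k+c_{0jk}\,x_k^2=0 .
\end{equation}
Therefore
\begin{equation}
Y_0=c_\emptyset+c_0x_0+(c_{123}+c_{0123}x_0)\,x_1x_2x_3+\sum_jc_{0j}Y_j .
\end{equation}
For nonzero $x_\mu$ the equations $Y_j=0$ give $x_j^2=x_0^2$ and
$x_1x_2x_3=x_0^3$. On each branch $x_0$ is a coordinate, and $Y_0$ restricts to
the same polynomial
\begin{equation}
c_\emptyset+c_0x_0+c_{123}x_0^3+c_{0123}x_0^4 . \label{quart}
\end{equation}
It has multiple zeros at $x_0=1$ and at the conjugate value $x_0=\zeta\neq1$. If
it is not identically zero, it is proportional to $(x_0-1)^2(x_0-\zeta)^2$. The
absence of a quadratic term then requires $\zeta^2+4\zeta+1=0$, that is
$\zeta=-2\pm\sqrt3$.

Conjugation acts on $x_0$ as an antiholomorphic involution that has fixed points
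and preserves $\{0,\infty\}$. It is either $x_0\to\zeta\bar x_0$ with $|\zeta|=1$,
or $x_0\to\zeta/\bar x_0$ with $\zeta>0$. Neither allows $\zeta=-2\pm\sqrt3$.
Hence (\ref{quart}) vanishes identically, and result 4 follows.

\section{Final comments and conclusions}

Table \ref{sum} summarizes the results. When the only sources are 3-branes,
7-branes and orientifold planes, dual fluxes can fix six of the seven moduli in a
supersymmetric Minkowski vacuum, and never seven. The last modulus cannot be
lifted by the higher order terms of the flux superpotential. Any isolated vacuum
that obeys the Bianchi identities of classes I and II carries charge in class III,
IV or V.

\begin{table}[htb]\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{lcc}
Conditions imposed & 64 fluxes & 128 fluxes\\ \hline
Identities and tadpoles of \cite{acfi} & yes, eq.~(\ref{ex1}) & ---\\
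$\cn=4$ constraints, with or without 7-branes & no & yes, eq.~(\ref{ex3})\\
Classes I--V & no & no
\end{tabular}
\end{center}
\caption{\small Existence of isolated supersymmetric Minkowski vacua.}
\label{sum}
\end{table}

Result 3 is in the spirit of the massless Minkowski conjecture \cite{ahm}, which
was formulated for solutions of ten-dimensional supergravity. Here the conclusion
holds for the whole non-geometric flux space of one model. A flat direction has
also been established for three-dimensional vacua on $G_2$-structure spaces
\cite{acw}. In contrast, Landau--Ginzburg backgrounds without K\"ahler moduli do
have fully massive Minkowski vacua \cite{lg}.

All our statements concern the four-dimensional flux superpotential of the seven
untwisted moduli. Twisted fields, open string fields and non-perturbative terms
have not been included. The vacua of chapter 3 solve the stated constraints, but
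we do not claim that they are string vacua. According to \cite{lrr} their
remaining charges would have to be cancelled by exotic branes, and we have not
constructed such configurations. By result 3, sources of this kind are needed for
every isolated supersymmetric Minkowski vacuum generated by these fluxes alone.

\section*{A. Normal form of the non-geometric fluxes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive (\ref{nf}). Let $\epsilon^j_\mu=1$ for $\mu\in\{0,j\}$ and
$\epsilon^j_\mu=-1$ otherwise. In the variables $y_\mu=\epsilon^j_\mu z_\mu$ we
expand
\begin{equation}
Y_j=\sum_\mu y_\mu+\sum_{\mu<\nu}F^j_{\mu\nu}y_\mu y_\nu
+\sum_\mu G^j_\mu\prod_{\nu\neq\mu}y_\nu+H^j\,y_0y_1y_2y_3 .
\end{equation}
Fix $j$ and $k$, and let $\{a,a'\}=\{0,i\}$ and $\{b,b'\}=\{j,k\}$, each in either
order. The variables used for $Y_k$ differ from those used for $Y_j$ by the signs
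of $y_b$ and $y_{b'}$.

The terms of (\ref{yy}) linear in $y_{a'}$ and in $y_{b'}$ give
\begin{align}
F^j_{ab}+F^j_{aa'}-F^j_{a'b}&=F^k_{ab}+F^k_{aa'}-F^k_{a'b},\label{a1}\\
F^j_{ab}+F^j_{bb'}-F^j_{ab'}&=-\big(F^k_{ab}+F^k_{bb'}-F^k_{ab'}\big).\label{a2}
\end{align}
Consider the combination $F_{ab}-F_{a'b}-F_{ab'}+F_{a'b'}$. Subtracting from
(\ref{a1}) its version with $b\leftrightarrow b'$ shows that it is the same for
$F^j$ and $F^k$. Subtracting from (\ref{a2}) its version with
$a\leftrightarrow a'$ shows that it is opposite. It therefore vanishes. Using both
choices of $k$ we obtain
\begin{equation}
F^j_{01}+F^j_{23}=F^j_{02}+F^j_{13}=F^j_{03}+F^j_{12},
\end{equation}
which means that $F^j_{\mu\nu}=\gamma^j_\mu+\gamma^j_\nu$ for some constants
$\gamma^j_\mu$.

Equations (\ref{a1}) and (\ref{a2}) now read $\gamma^j_a=\gamma^k_a$ and
$\gamma^j_b=-\gamma^k_b$. Hence $\gamma^j_\mu=\epsilon^j_\mu\gamma_\mu$ with
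$\gamma_\mu$ independent of $j$, and
\begin{equation}
Y_j=\prod_\mu(1+\gamma_\mu z_\mu)\,
\sum_\nu\frac{\epsilon^j_\nu z_\nu}{1+\gamma_\nu z_\nu}+O(z^3).
\end{equation}
Passing to the M\"obius coordinates $z_\mu/(1+\gamma_\mu z_\mu)$ removes the
quadratic terms of all three $Y_j$.

With $F^j=0$, the coefficients of $y_{a'}^2$ and $y_{b'}^2$ in (\ref{yy}) give
$G^j_\mu=G^k_\mu\equiv G_\mu$ for all $\mu$. The coefficient of $y_{a'}y_{b'}$
gives
\begin{equation}
G_{a'}-G_a=G_{b'}-G_b .
\end{equation}
Since $b$ and $b'$ may be exchanged, both sides vanish. As $i$ is arbitrary, all
the $G_\mu$ equal one constant $\kappa$. Finally, the coefficients of
$y_{a'}^2y_{b'}$ and $y_{a'}y_{b'}^2$ give $H^j=-H^k$ and $H^j=H^k$. Thus $H^j=0$,
and we arrive at (\ref{nf}).

\end{document}
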